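\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\title{Symmetries, Conservation Laws and Integration\\ of Non-Homogeneous Hydrodynamic Killing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

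\begin{document}
\maketitle

\begin{abstract}
We answer the question of integrability of the non-homogeneous hydrodynamic systems that Marciniak and B{\l}aszak obtained from quasi-St\"ackel Hamiltonians. We extend their Lie algebras of flows to Benenti metrics defined by an arbitrary polynomial of degree at most $n+1$, where $n$ is the number of components. For each system of this class we prove that the extended algebra is the whole algebra of local symmetries, that there are exactly $n+4$ independent local conservation laws, and that there is no local Hamiltonian structure. Nevertheless, the analytic Cauchy problem reduces to a first-order ODE, one linear Fredholm equation and the inversion of a finite-dimensional map.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of non-homogeneous hydrodynamic systems
\begin{equation}
q_{t_r}=K_r(q)q_x+Y_r(q),\qquad q=(q_1,\dots,q_n)^T,\qquad r=2,\dots,n, \label{MB}
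\end{equation}
constructed by Marciniak and B{\l}aszak \cite{MB}. Here $K_r$ are Killing tensors and $Y_r$ are Killing vectors of the Benenti metric defined by a monomial $f=\la^m$, $0\le m\le n+1$. The main result of \cite{MB} says that the right-hand sides of \eqref{MB}, together with $q_x$, span a Lie algebra which reproduces the Poisson algebra of the so-called quasi-St\"ackel Hamiltonians. Without the terms $Y_r$ the systems are integrated by Jacobi inversion \cite{Fer}. The integrability of \eqref{MB} was left in \cite{MB} as an open problem. The later papers \cite{BMS,BMD} developed the finite-dimensional side of the construction, which leads to equations of Painlev\'e type.

The best understood case is $n=2$, $m=0$, the Gibbons--Tsarev system \cite{GT1}. Its general solution is described by conformal maps of slit domains \cite{GT2}. For its scalar second-order form, Baran, Blaschke, Krasil'shchik and Marvan \cite{BBKM} determined the local symmetries and found seven local conservation laws by a computation in low orders. Ferapontov and Fordy \cite{FF} related non-homogeneous systems to Hamiltonians with magnetic terms, through a conserved density quadratic in first derivatives. Odesskii and Sokolov \cite{OS} constructed $n$-component systems with Lax pairs formed by rational vector fields, and obtained conservation laws from the fixed zeros of these fields. The type of Lax pair used below, and the idea of prescribing Taylor coefficients at fixed zeros, come from \cite{GT2,OS}. Some of our systems are among the examples of \cite{OS}. To our knowledge, for general $n$ neither the symmetries nor the conservation laws of these systems have been classified, and their Cauchy problem has not been linearized.

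Our aim is to settle these questions for all $n$, $m$ and $r$, and for a wider class of systems. Let $f$ be any monic polynomial of degree at most $n+1$. We attach to $f$ a Lie algebra $\g$, a direct sum of truncated Witt algebras, and realize it by non-homogeneous hydrodynamic flows (Theorem~\ref{alg}). For $f=\la^m$ this contains the algebra of \cite{MB}. For each \emph{single} autonomous flow of this family with distinct characteristic speeds we prove the following.
\begin{itemize}
\item[$(i)$] Its algebra of local symmetries, of all orders and with arbitrary dependence on $x$ and $t$, is $\g$ (Theorem~\ref{sym}). Hence no finite-dimensional Lie algebra of flows containing it goes beyond $\g$.
\item[$(ii)$] Its space of local conservation laws has dimension exactly $n+4$ (Theorem~\ref{cl}).
\item[$(iii)$] It has no Hamiltonian or symplectic operator, and no recursion operator of nonzero order, even among pseudo-differential operators with local coefficients (Theorem~\ref{noham}).
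\item[$(iv)$] Its analytic Cauchy problem is solved through one linear integral equation (Theorem~\ref{cauchy}). The initial data need not be strictly hyperbolic.
\end{itemize}
Thus none of the systems \eqref{MB} is integrable in the sense of the symmetry approach \cite{MSY}, and all of them are integrable by a method of inverse scattering type.

Section~\ref{s2} contains the construction of the systems and of their Lie algebras. In Section~\ref{s3} we study derivatives along characteristics and obtain $(iii)$. Sections~\ref{s4} and~\ref{s5} are devoted to symmetries and to conservation laws. In Section~\ref{s6} we solve the Cauchy problem, also for the St\"ackel transformed systems of \cite{MB}.

All results are local. We do not consider the Cauchy problem for non-analytic data, and $(i)$--$(iii)$ are not claimed for the St\"ackel transformed systems.

\section{Non-homogeneous Killing systems generated by rational vector fields}\label{s2}

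Fix $n\ge2$ and a monic complex polynomial $f(\la)$ of degree $m\le n+1$. Put
\[
Q(\la)=\la^n+q_1\la^{n-1}+\dots+q_n=\prod_{i=1}^n(\la-\la_i),\qquad
Q_i=\frac{Q}{\la-\la_i},\qquad Q_{ij}=\frac{Q_i}{\la-\la_j},
\]
and $\Delta_i=Q_i(\la_i)$, $\partial_i=\partial/\partial\la_i$. A prime denotes $\partial/\partial\la$. The contravariant Benenti metric is $G=\diag(f(\la_i)/\Delta_i)$. Its Killing tensors $K_r$ are diagonal, the $i$-th entry of $K_r$ being the coefficient of $\la^{n-r}$ in $Q_i$. The St\"ackel Hamiltonians $\frac12\mu^TK_rG\mu$ commute for the bracket $\{\la_i,\mu_j\}=\delta_{ij}$.

\subsection{Jets at the marked points}

Let $\Sigma$ consist of $\infty$ and the roots of $f$, and let $\nu$ be the number of its points. We call them \emph{marked points}. Denote by $m_a$ the multiplicity of a root $a$ and put $m_\infty=n+3-m\ge2$, so that $\sum_{a\in\Sigma}m_a=n+3$. We use the local coordinates $\zeta_a=\la-a$ and $\zeta_\infty=1/\la$.

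A function $V(\la)$ is identified with the vector field $V\partial_\la$, so $[V,W]=VW'-WV'$. If this field is holomorphic near $\Sigma$, then $\jet V$ is the collection of its Taylor expansions at the points $a\in\Sigma$, taken modulo $\zeta_a^{m_a}\partial_{\zeta_a}$. In particular, $V$ is holomorphic at $\infty$ when $V=O(\la^2)$, and has zero jet there when $V=O(\la^{m-n-1})$. The jets form a space $\cW$ of dimension $n+3$. Those that vanish at every marked point form the Lie algebra
\begin{equation}
\g=\bigoplus_{a\in\Sigma}\operatorname{Span}\big\{\zeta_a^k\partial_{\zeta_a}\colon 1\le k<m_a\big\},\qquad \dim\g=n+3-\nu .\label{g}
\end{equation}
The element $e=\jet(-f/Q)$ does not depend on $Q$. It is zero at the roots of $f$ and equals $\zeta_\infty^{m_\infty-1}\partial_{\zeta_\infty}$ at infinity. Hence $e\in\g$ and $[e,\g]\subset\mathbb Ce$. We write $\g_0$ for the centralizer of $e$ in $\g$.

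\begin{Lemma}\label{interp}
Let $Q$ be coprime to $f$. For each $\xi\in\cW$ there is exactly one field $V_\xi=N_\xi/Q$ with $\deg N_\xi\le n+2$ and $\jet V_\xi=\xi$. The coefficients of $N_\xi$ are affine functions of $q$, and $V_e=-f/Q$.
\end{Lemma}

\begin{proof}
Prescribing $\jet(N/Q)$ amounts to prescribing the remainder of $N$ modulo $f$ and the coefficients of $\la^m,\dots,\la^{n+2}$ in $N$. These data determine $N$ and depend linearly on $Q$.
\end{proof}

Assume now that the $\la_i$ are distinct. For $\xi\in\cW$ define
\begin{equation}
b_i=\Res_{\la_i}V_e=-\frac{f(\la_i)}{\Delta_i},\qquad v_i^\xi=\frac{\Res_{\la_i}V_\xi}{b_i},\qquad U_i^\xi=V_\xi-v_i^\xi V_e,\qquad Y_i^\xi=U_i^\xi(\la_i),\label{def}
\end{equation}
and let $S_\xi$ be the evolutionary vector field with components $S_\xi^i=v_i^\xi\la_{i,x}+Y_i^\xi$.

\begin{Lemma}\label{basic}
$(a)$ We have $v_i^\xi=\ell_\xi(Q_i)$, where $\ell_\xi(P)=\sum_{a\in\Sigma}\Res_a(\xi P/f)\,d\la$ for $\deg P<n$. Every linear functional on such polynomials is of the form $\ell_\xi$. The kernel of $\xi\mapsto\ell_\xi$ consists of the jets of polynomials $\varepsilon$ of degree at most $2$, and for them $S^i_\xi=\varepsilon(\la_i)$.

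$(b)$ Neither $v_i^\xi$ nor $U_i^\xi$ depends on $\la_i$, and for $j\ne i$
\begin{gather}
\partial_jv_i^\xi=\partial_iv_j^\xi=\frac{v_j^\xi-v_i^\xi}{\la_i-\la_j}=-\ell_\xi(Q_{ij}),\label{dv}\\
\partial_jU_i^\xi=\frac{f\,\partial_jv_i^\xi}{Q_{ij}\,(\la-\la_j)^2},\qquad \partial_jY_i^\xi=-\frac{b_i\,\partial_jv_i^\xi}{\la_i-\la_j}.\label{dU}
\end{gather}

$(c)$ The vector field $Y^\xi=\sum_iY_i^\xi\partial_i$ is polynomial in the coordinates $q$.
\end{Lemma}

\begin{proof}
The formula in $(a)$ is the residue theorem for $V_\xi Q_i\,d\la/f$. We have $\ell_\xi=0$ exactly when $V_\xi$ has no poles, that is, when it is a polynomial of degree at most $2$. Surjectivity follows by counting dimensions.

The statements about $v_i^\xi$ in $(b)$ follow from $(a)$. The field $U_i^\xi$ has denominator $Q_i$ and jet $\xi-v_i^\xi e$. So $\partial_iU_i^\xi$ has denominator $Q_i$ and zero jet, and it vanishes by Lemma~\ref{interp}. The field $\partial_jU_i^\xi$ has denominator $Q_{ij}(\la-\la_j)^2$, which is monic of degree $n$, and jet $-(\partial_jv_i^\xi)e$. Lemma~\ref{interp} applied to this denominator gives \eqref{dU}.

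Finally, $\Delta_iY_i^\xi=N_\xi'(\la_i)+v_i^\xi f'(\la_i)$ is a polynomial in $\la_i$ and $q$, the same for all $i$. Now $(c)$ follows from $Y^\xi(Q)=-\sum_iY_i^\xi Q_i$ by Lagrange interpolation.
\end{proof}

\subsection{Lie algebras of flows and of quasi-St\"ackel Hamiltonians}

For $\xi\in\g$ put $\xi(x)=\exp(-x\ad e)\xi=\xi-x[e,\xi]$ and $Z_\xi=S_{\xi(x)}$. Thus $Z_e^i=\la_{i,x}$, and $Z_\xi$ is autonomous when $\xi\in\g_0$. Let $\partial_\xi$ be the evolutionary derivation with $\partial_\xi\la_i=Z_\xi^i$. The bracket of flows is the commutator of these derivations.

\begin{Theorem}\label{alg}
$(a)$ The map $\xi\mapsto Z_\xi$ is injective on $\g$, and $[Z_\xi,Z_\eta]=Z_{[\xi,\eta]}$.

$(b)$ For $\eta\in\g_0$ the system $\la_{i,t}=Z_\eta^i$ reads, in the coordinates $q$,
\begin{equation}
Q_t=AQ_x-A_xQ+fA',\qquad A=-N_\eta/f .\label{Q}
\end{equation}
It is the integrability condition of the Pfaffian equation
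\begin{equation}
d\la=\Omega,\qquad \Omega=V_e\,dx+V_\eta\,dt=-\frac fQ\,(dx+A\,dt).\label{lax}
\end{equation}

$(c)$ For $\xi\in\g_0$ the field $Y^\xi$ is a Killing vector of $G$, and the quasi-St\"ackel Hamiltonians
\[
h_\xi=\frac12\sum_iv_i^\xi\,\frac{f(\la_i)}{\Delta_i}\,\mu_i^2+\sum_iY_i^\xi\mu_i
\]
satisfy $\{h_\xi,h_\eta\}=-h_{[\xi,\eta]}$ for all $\xi,\eta\in\g_0$.
\end{Theorem}

\begin{proof}
We first show that
\begin{equation}
\partial_\xi V_{\eta(x)}-\partial_\eta V_{\xi(x)}+[V_{\xi(x)},V_{\eta(x)}]=V_{[\xi,\eta](x)}.\label{zc}
\end{equation}
The two sides have the same jet. By Lemma~\ref{interp} it suffices to check that the poles of the left side are simple. We omit the argument $x$ and write $V_\xi=v_i^\xi V_e+U_i^\xi$. Then the commutator has at most a double pole at $\la_i$, with coefficient $b_i(v_i^\xi Y_i^\eta-v_i^\eta Y_i^\xi)$. The first two terms contribute $b_i(v_i^\eta Z_\xi^i-v_i^\xi Z_\eta^i)$, which is the opposite quantity. This proves \eqref{zc}.

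Put $L=D_x+V_e\partial_\la$ and $L_\xi=\partial_\xi+V_{\xi(x)}\partial_\la$. Since $D_x=\partial_e+\partial/\partial x$, identity \eqref{zc} with $\xi=e$ says that $[L,L_\eta]=0$ for all $\eta\in\g$. By \eqref{zc}, the operator $\delta=[L_\xi,L_\eta]-L_{[\xi,\eta]}$ equals $[\partial_\xi,\partial_\eta]-\partial_{[\xi,\eta]}$. It commutes with $L$ and with $D_x$, so $\delta(f/Q)=0$ and $\delta=0$. Injectivity follows from Lemma~\ref{basic}$(a)$.

For $\eta\in\g_0$ the identity $[L,L_\eta]=0$ is the integrability condition of \eqref{lax}. Substituting $V_\eta=AV_e$ in it gives \eqref{Q}. Its residue at $\la_i$ is
\begin{equation}
(D_t-v_i^\eta D_x)b_i=(D_xv_i^\eta+2\partial_iY_i^\eta)\,b_i .\label{db}
\end{equation}
The terms of \eqref{db} without derivatives give $Y^\eta(b_i)=2b_i\partial_iY_i^\eta$. By \eqref{dv} and \eqref{dU} also $\partial_jY_i^\eta/b_i+\partial_iY_j^\eta/b_j=0$ for $i\ne j$. These are the Killing equations for the metric $\sum d\la_i^2/b_i$.

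The tensor $K^\xi=\diag(v_i^\xi)$ is a constant linear combination of the $K_r$. Splitting $(a)$ by the degree in derivatives, we get $[Y^\xi,Y^\eta]=Y^{[\xi,\eta]}$ and $\operatorname{Lie}_{Y^\xi}K^\eta-\operatorname{Lie}_{Y^\eta}K^\xi=K^{[\xi,\eta]}$. Since $Y^\xi$ and $Y^\eta$ preserve $G$, these are the linear and quadratic parts of $\{h_\xi,h_\eta\}=-h_{[\xi,\eta]}$. The cubic part vanishes because the St\"ackel Hamiltonians commute.
\end{proof}

The function $A$ is explicit: $-A$ is the sum of the principal parts of $\eta Q/f$ at the roots of $f$ and of its polynomial part at infinity.

\begin{Example}\label{exMB}
Let $f=\la^m$ and $2\le r\le n$. For $r\le n-m+1$ let $\eta_r$ be $-\la^{m+r-1-n}$ at infinity and zero elsewhere. For $r\ge n-m+2$ let $\eta_r$ be $\la^{m+r-1-n}$ at the origin and zero elsewhere. Then $\eta_r\in\g_0$, and respectively
\[
A=\sum_{k=0}^{r-1}q_{r-1-k}\la^k\quad(q_0=1),\qquad A=-\sum_{k=1}^{n-r+1}q_{r-1+k}\la^{-k}.
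\]
In both cases $K^{\eta_r}=K_r$, and $Y(Q)=\la^mA'$ gives the Killing vectors of \cite[Lemma~3.2]{MB}. So the flows $Z_{\eta_r}$ are the systems \eqref{MB}, and Theorem~\ref{alg} returns the commutation relations of \cite{MB}. The algebra $\g$ is spanned by $e,\eta_2,\dots,\eta_n$, the jet of $\la\partial_\la$ and, if $m=0$, the jet of $\partial_\la$.
\end{Example}

\begin{Example}
Let $f=\la^k(\la-1)^l$ with $k,l\ge3$ and $k+l=n+1$. Then $\g=\g_0$ has dimension $n$, and $\xi\mapsto\ell_\xi$ is bijective on $\g$. So all $n$ St\"ackel Hamiltonians are deformed into a Poisson algebra. Its nilradical has codimension $2$, while that of any algebra in Example~\ref{exMB} spanned by $e,\eta_2,\dots,\eta_n$ has codimension at most $1$. Polynomials with several multiple roots play a similar role in confluent Garnier systems \cite{Kim}.
\end{Example}

\section{Derivatives along characteristics}\label{s3}

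In Sections~\ref{s3}--\ref{s5} we fix $\eta\in\g_0$ such that $\ell_\eta$ is not a multiple of $\ell_e$. This holds for all systems \eqref{MB}. We drop the superscript $\eta$ and study the system
\begin{equation}
\la_{i,t}=v_i\la_{i,x}+Y_i,\qquad i=1,\dots,n.\label{sys}
\end{equation}
By \eqref{dv}, the function $\partial_jv_i$ is not identically zero and depends on neither $\la_i$ nor $\la_j$. We work near a point of the jet space at which the $\la_i$ are distinct, the $v_i$ are distinct and $f(\la_i)\ne0$. A \emph{differential function} is a holomorphic germ depending on $x$, $t$, the $\la_i$ and finitely many of their $x$-derivatives. If the system and the point are real, the proofs apply equally to smooth complex-valued germs.

Let $X_i=D_t-v_iD_x$ and $y_{ik}=U_i^{(k)}(\la_i)/k!$. Thus $y_{i0}=Y_i$ and $y_{i1}=\partial_iY_i$. Expand the Lax form at the moving pole:
\[
\omega_i(\zeta)=\Omega(\la_i+\zeta)-d\la_i=\frac{\theta_i}{\zeta}+\sum_{k\ge0}\omega_{ik}\zeta^k,\qquad \theta_i=b_i(dx+v_i\,dt).
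\]
Here $d$ is the horizontal differential. On $X_i$ this form takes the value $\sum_{k\ge1}y_{ik}\zeta^k$.

\begin{Lemma}\label{indep}
Let $j\ne i$.

$(a)$ The function $y_{ik}$ has a pole of order exactly $k+1$ along $\la_j=\la_i$, and is bounded as $\la_j\to\infty$. For fixed $\la_i$, the functions $1,v_i,y_{i0},y_{i1},\dots$ of the remaining variables are linearly independent.

$(b)$ The vector field $H_{ij}=\partial_j^2U_i$ vanishes at each $a\in\Sigma$ to order exactly $m_a$, and has no other zeros.
\end{Lemma}

\begin{proof}
Part $(a)$ follows from \eqref{dU} and the fact that $v_i$ is a non-constant affine function of $\la_j$. For $(b)$, note that $H_{ij}=2f\,\partial_jv_i/\big(Q_{ij}(\la-\la_j)^3\big)$.
\end{proof}

The next lemma is the main tool of the classification.

\begin{Lemma}\label{key}
Let $\alpha,\beta$ be integers and let a differential function $\tau$ satisfy
\[
X_i\tau+(\alpha D_xv_i+\beta y_{i1})\tau=0 .
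\]
Then $b_i^\alpha\tau$ is constant, and $\tau=0$ unless $\beta=2\alpha$.
\end{Lemma}

\begin{proof}
Replace $\tau$ by $b_i^\alpha\tau$. By \eqref{db} the equation becomes $X_i\tau=\kappa y_{i1}\tau$ with $\kappa=2\alpha-\beta$. We introduce coordinates adapted to $X_i$.

Take an analytic solution of \eqref{sys}. The integrable equation $Q\,d\la+f(dx+A\,dt)=0$ is non-singular near $\la=\la_i$. So it has a first integral $\Psi$ for which $\Psi'$ has a simple zero at $\la_i$. Let $\la_i+\zeta\mapsto\la_i+\sigma(\zeta)$ be the local involution that preserves $\Psi$, where $\sigma=-\zeta+\sum_{k\ge2}\sigma_k\zeta^k$. It maps leaves to leaves, so
\begin{equation}
d\sigma+\sigma_\zeta\,\omega_i(\zeta)=\omega_i(\sigma).\label{inv}
\end{equation}
The identity $\sigma\circ\sigma=\mathrm{id}$ expresses each odd coefficient $\sigma_k$ as a polynomial in the preceding ones. The $dx$-component of \eqref{inv} gives $3b_i\sigma_2=2\omega_{i0}(\partial_x)$ and, for $k\ge3$,
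\[
(k+1)b_i\sigma_k=-D_x\sigma_{k-2}+\big(\text{a polynomial in }\sigma_2,\dots,\sigma_{k-1},\ b_i\text{ and the }\omega_{il}(\partial_x)\big).
\]
Here $\omega_{i0}(\partial_x)+\la_{i,x}$ and $\omega_{il}(\partial_x)$, $l\ge1$, have order zero. Hence the $\sigma_k$ are differential functions independent of the chosen solution. By induction, $\sigma_{2k}$ is a non-vanishing function of $q$ times $D_x^k\la_i$, plus terms of order less than $k$. Every finite jet is the jet of an analytic solution, so all these relations are identities between differential functions. Evaluating \eqref{inv} on $X_i$ we obtain
\begin{equation}
X_i\sigma_k=\sum_{l=1}^ky_{il}\cdot\big(\text{coefficient of }\zeta^k\text{ in }\sigma^l-\zeta^l\sigma_\zeta\big).\label{Xs}
\end{equation}
For even $k$ the factor at $y_{ik}$ equals $2$.

For $j\ne i$ we have $X_i^k\la_j=(v_j-v_i)^kD_x^k\la_j$ plus terms of lower order. Therefore
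\[
x,\quad t,\quad \la_i,\quad \sigma_{2k}\ (k\ge1),\quad X_i^k\la_j\ (j\ne i,\ k\ge0)
\]
are coordinates on the jet space. Suppose that $\tau$ depends on some $X_i^k\la_j$ with $j\ne i$, and take $k\ge0$ maximal. Differentiating the equation with respect to $X_i^{k+1}\la_j$ gives $\partial\tau/\partial(X_i^k\la_j)=0$, a contradiction. Thus $\tau=\tau(x,t,\la_i,\sigma_2,\dots,\sigma_{2M})$.

By \eqref{Xs} the equation is now a linear relation between $1,v_i,y_{i0},y_{i1},\dots$ whose coefficients do not depend on the $\la_j$, $j\ne i$. By Lemma~\ref{indep} all of them vanish. If $M\ge1$, the coefficient of $y_{i,2M}$ is $2\,\partial\tau/\partial\sigma_{2M}$. So we may take $M=0$, and then $\tau_t=\tau_x=\partial_i\tau=\kappa\tau=0$.
\end{proof}

The linearization of the right side of \eqref{sys} is $\cL=vD_x+B$, where $v=\diag(v_i)$ and $B_{ij}=\la_{i,x}\partial_jv_i+\partial_jY_i$. In particular $B_{ii}=y_{i1}$. Let $P$ be a matrix pseudo-differential operator whose coefficients are differential functions. Recursion, symplectic and Hamiltonian operators of \eqref{sys} annihilate, respectively, the expressions \cite{MSY,Olv}
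\begin{equation}
D_t(P)+P\cL-\cL P,\qquad D_t(P)+P\cL+\cL^\dagger P,\qquad D_t(P)-\cL P-P\cL^\dagger .\label{three}
\end{equation}
Operators of the last two kinds are also skew-adjoint.

\begin{Proposition}\label{lead}
Let $P=sD_x^N+\cdots$ with $s\ne0$, and let the first, second or third expression in \eqref{three} have order less than $N$. Then $s$ is diagonal, and $N=0$, $N=2$ or $N=-2$, respectively. In the second case the functions $b_is_{ii}$ are constant.
\end{Proposition}

\begin{proof}
In each case the coefficient of $D_x^{N+1}$ is $sv-vs$, so $s$ is diagonal. The $i$-th diagonal entry of the coefficient of $D_x^N$ is $X_is_{ii}+(\alpha D_xv_i+\beta y_{i1})s_{ii}$, where $(\alpha,\beta)$ is $(N,0)$, $(N-1,2)$ or $(N+1,-2)$, respectively. Apply Lemma~\ref{key}.
\end{proof}

\begin{Theorem}\label{noham}
Among pseudo-differential operators with local coefficients, system \eqref{sys} has no nonzero Hamiltonian or symplectic operator and no recursion operator of nonzero order.
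\end{Theorem}

\begin{proof}
A skew-adjoint operator of order $\pm2$ has a skew-symmetric leading coefficient, which cannot be diagonal and nonzero. So all claims follow from Proposition~\ref{lead}.
\end{proof}

\section{Symmetries}\label{s4}

A local symmetry of \eqref{sys} is a vector $S$ of differential functions with $D_tS=\cL S$.

\begin{Theorem}\label{sym}
The local symmetries of \eqref{sys} are exactly the fields $Z_{\exp(-t\ad\eta)\xi}$, $\xi\in\g$. They form a Lie algebra isomorphic to $\g$, of dimension $n+3-\nu$.
\end{Theorem}

\begin{proof}
These fields are symmetries by Theorem~\ref{alg}. Conversely, let $S$ be a symmetry.

\emph{Step 1: $S$ is of hydrodynamic type.} For the linearization $P$ of $S$, the first expression in \eqref{three} has order at most $1$. By Proposition~\ref{lead}, $S$ has order at most $1$. The $i$-th equation is $X_iS^i=\sum_jB_{ij}S^j$. Its coefficient at $\la_{j,xx}$ shows that $S^i$ does not depend on $\la_{j,x}$ for $j\ne i$. Differentiate it twice with respect to $\la_{i,x}$, using $X_i\la_{i,x}=\la_{i,x}D_xv_i+D_xY_i$. For $\tau=\partial^2S^i/\partial\la_{i,x}^2$ this gives $X_i\tau+(2D_xv_i+y_{i1})\tau=0$, and so $\tau=0$ by Lemma~\ref{key}.

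Thus $S^i=w_i\la_{i,x}+T_i$ with $w_i,T_i$ of order zero. We collect the coefficients of $\la_{i,x}\la_{j,x}$, $\la_{j,x}$, $\la_{i,x}$ and $1$, and use \eqref{dv} and \eqref{dU}. The result is
\begin{gather}
\partial_jw_i=\frac{w_j-w_i}{\la_i-\la_j},\qquad \partial_jT_i=-\frac{b_i\,\partial_jw_i}{\la_i-\la_j}\qquad(j\ne i),\label{ab}\\
w_{i,t}-v_iw_{i,x}+Y_i\partial_iw_i+\sum_{j\ne i}R_{ij}=0,\qquad R_{ij}=Y_j\partial_jw_i-T_j\partial_jv_i,\label{c}\\
T_{i,t}-v_iT_{i,x}+[Y,T]_i=0 .\label{d}
\end{gather}
Here the subscripts $x$ and $t$ denote derivatives with respect to the explicit variables.

\emph{Step 2: the speeds $w_i$.} Put $\chi=\partial_iw_i$. From \eqref{ab}, \eqref{dv} and \eqref{dU} we get, for $j\ne i$,
\[
\partial_jw_i=\partial_iw_j,\qquad \partial_j\chi=-\frac{\chi}{\la_i-\la_j},\qquad \partial_iR_{ij}=Y_j\partial_j\chi .
\]
Applying $\partial_i$ to \eqref{c} therefore gives $\chi_t-v_i\chi_x+Y(\chi)+y_{i1}\chi=0$. This is the same as $X_i\chi+(D_xv_i+y_{i1})\chi=0$, so $\chi=0$ by Lemma~\ref{key}.

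For fixed $x,t$, all derivatives of $w$ are now linear functions of $w$. So $w$ is determined by its value at one point. By Lemma~\ref{basic} there is $\xi(x,t)\in\cW$ with $w_i=v_i^\xi$. Comparing \eqref{ab} with \eqref{dU}, we obtain $T_i=Y_i^\xi+\varepsilon_i(\la_i,x,t)$.

\emph{Step 3: removal of the $\varepsilon_i$.} Equation \eqref{c} becomes
\[
\sum_{j\ne i}\varepsilon_j\,\partial_jv_i=w_{i,t}-v_iw_{i,x}+\sum_{j\ne i}\big(Y_j\partial_jw_i-Y_j^\xi\partial_jv_i\big).
\]
The right side does not depend on $\la_i$, by the computation of $\partial_iR_{ij}$ above. It is a symmetric rational function of the other variables, with at most simple poles on the diagonals. Hence it is a polynomial. As $\la_j\to\infty$ we have $Y_j,Y_j^\xi=O(\la_j^2)$, while $Y_k,Y_k^\xi=O(1)$ for $k\ne j$ by \eqref{dU}. So this polynomial has degree at most $2$ in $\la_j$. Since $\partial_jv_i$ is independent of $\la_j$ and the other $\partial_kv_i$ are affine in $\la_j$, each $\varepsilon_j$ is a polynomial of degree at most $2$ in $\la_j$.

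Now examine \eqref{d} along $\la_i=\la_j$. The terms $T_{i,t}-v_iT_{i,x}$ have at most a simple pole there. So does $[Y,Y^\xi]_i$, by Lemma~\ref{basic}$(c)$. The remaining terms are $Y_i\partial_i\varepsilon_i-\sum_k\varepsilon_k\partial_kY_i$. The pole of $Y_i$ is exactly simple, so these terms have a double pole unless $\varepsilon_i$ and $\varepsilon_j$ are the same polynomial. Thus all $\varepsilon_i$ coincide. By Lemma~\ref{basic}$(a)$ we can absorb them into $\xi$, and then $S=S_{\xi(x,t)}$.

\emph{Step 4: the equation for $\xi$.} Since $U_i$, $U_i^\xi$ and $R_{ij}$ do not depend on $\la_i$, equation \eqref{d} is the following identity between rational vector fields, evaluated at $\la=\la_i$:
\[
U_{i,t}^\xi-v_iU_{i,x}^\xi+[U_i,U_i^\xi]+\sum_{j\ne i}\frac{R_{ij}\,f}{Q_{ij}(\la-\la_j)^2}=0 .
\]
The first two terms have the jet $\xi_t-v_i\xi_x-(w_{i,t}-v_iw_{i,x})e$. By \eqref{c} the sum has the jet $(w_{i,t}-v_iw_{i,x})e$. Hence
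\begin{equation}
\xi_t-v_i\xi_x+\jet[U_i,U_i^\xi]=0 .\label{jeq}
\end{equation}
Fix $a\in\Sigma$ and write fields in the coordinate $\zeta=\zeta_a$. Let hats denote the polynomial representatives of jets, of degree less than $m_a$. Then $U_i=\hat\eta-v_i\hat e+u\zeta^{m_a}+\cdots$ and $U_i^\xi=\hat\xi-w_i\hat e+O(\zeta^{m_a})$. Since $\hat\eta(0)=\hat e(0)=0$ and $[\eta,e]=0$,
\[
[U_i,U_i^\xi]\equiv[\hat\eta-v_i\hat e,\hat\xi\,]-m_a\,\hat\xi(0)\,u\,\zeta^{m_a-1}\pmod{\zeta^{m_a}} .
\]
Apply $\partial_j^2$ to \eqref{jeq}. As $\partial_j^2v_i=0$, we get $\hat\xi(0)\,\partial_j^2u=0$. By Lemma~\ref{indep}$(b)$, $\partial_j^2u\ne0$. Thus $\xi$ vanishes at every marked point, that is, $\xi(x,t)\in\g$.

Equation \eqref{jeq} now reads $\xi_t+[\eta,\xi]=v_i(\xi_x+[e,\xi])$. Both sides vanish, because $v_i$ is not constant. So $\xi(x,t)=\exp(-x\ad e-t\ad\eta)\xi_0$ with $\xi_0\in\g$.
\end{proof}

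\begin{Corollary}
Every finite-dimensional Lie algebra of $t$-independent evolutionary vector fields that contains $Z_\eta$ is contained in $\{Z_\xi\colon\xi\in\g\}$.
\end{Corollary}

\begin{proof}
If $Z$ belongs to such an algebra, then $\exp(-t\ad Z_\eta)Z$ is a symmetry. Apply Theorem~\ref{sym} and set $t=0$.
\end{proof}

\begin{Example}
By Example~\ref{exMB}, each system \eqref{MB} has exactly $n+1$ independent local symmetries if $m\ge1$, and $n+2$ if $m=0$. For $n=2$, $m=0$ the system is
\[
\la_{1,t}=-\la_2\la_{1,x}-\frac1{\la_1-\la_2},\qquad \la_{2,t}=-\la_1\la_{2,x}-\frac1{\la_2-\la_1}.
\]
The theorem gives $\la_{i,x}$, $\la_{i,t}$, $1-t\la_{i,x}$ and $\la_i-3x\la_{i,x}-2t\la_{i,t}$. This agrees with \cite{BBKM}, where the fifth symmetry is the shift of the potential.
\end{Example}

\section{Conservation laws}\label{s5}

A local conservation law is a closed horizontal form $\rho\,dx+J\,dt$, taken modulo differentials of differential functions. It is trivial exactly when the variational derivative of $\rho$ vanishes \cite{Olv}. We first construct $n+4$ such laws and then show that there are no others.

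\subsection{A conservation law of first order}

Since $\omega_{i0}(X_i)=0$, we can write $\omega_{i0}=z_i\theta_i$. Here $b_iz_i+\la_{i,x}$ has order zero. Put $\cE_i=z_i^2\theta_i-3\omega_{i1}$.

\begin{Lemma}\label{energy}
We have $d\cE_i=-12\sum_{j\ne i}\theta_i\wedge\theta_j/(\la_i-\la_j)^4$. Hence $\cE=\sum_i\cE_i$ is closed.
\end{Lemma}

\begin{proof}
We omit the index $i$. The integrability of \eqref{lax} means that $d\omega+\omega\wedge\omega_\zeta=0$. Its first coefficients are
\begin{equation}
d\theta=-2\theta\wedge\omega_1,\qquad d\omega_0=-3\theta\wedge\omega_2-\omega_0\wedge\omega_1,\qquad d\omega_1=-4\theta\wedge\omega_3-2\omega_0\wedge\omega_2 .\label{mc}
\end{equation}
The first two give $dz\wedge\theta=z\,\theta\wedge\omega_1-3\,\theta\wedge\omega_2$, and so $d(z^2\theta)=-6\,\omega_0\wedge\omega_2$. By the third, $d(z^2\theta-3\omega_1)=12\,\theta\wedge\omega_3$. Finally, $\Omega-\sum_j\theta_j/(\la-\la_j)$ has degree at most $2$ in $\la$, so $\omega_{i3}=-\sum_{j\ne i}\theta_j/(\la_i-\la_j)^4$.
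\end{proof}

\begin{Remark}
The density of $\cE$ has the leading part $-\sum_i\Delta_i\la_{i,x}^2/f(\la_i)$, so this law is of the kind studied in \cite{FF}. If \eqref{lax} is read as a Loewner equation with $n$ slits, then $\cE$ is analogous to the Loewner energy of several curves \cite{Wang,CHW}.
\end{Remark}

\subsection{Conservation laws of order zero}

For $k=1,2$ let $\cQ_k$ be the space of rational functions $\varphi$ such that $\varphi\,d\la^2$ has poles only at the points $a\in\Sigma$, of orders at most $km_a$. Then $\dim\cQ_1=n$ and $\dim\cQ_2=2n+3$.

Let $\h$ be the space of collections of germs of vector fields at $\Sigma$ with zero jet, taken modulo $\zeta_a^{2m_a}\partial_{\zeta_a}$. It has dimension $n+3$. It is an abelian Lie algebra, and $\g$ acts on it by commutators. The pairing $\langle\varphi,V\rangle=\sum_{a\in\Sigma}\Res_a\varphi V\,d\la$ identifies $\cQ_2/\cQ_1$ with $\h^*$. We write $[\varphi]\in\h^*$ for the class of $\varphi$.

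\begin{Lemma}\label{zero}
Let $\varphi\in\cQ_2$ depend on $x,t$, and put $\alpha_\varphi=\sum_i\varphi(\la_i)\theta_i$. The form $d\alpha_\varphi$ is independent of $q$ and its derivatives if and only if
\begin{equation}
[\varphi]_x=[\varphi]\circ\ad e,\qquad [\varphi]_t=[\varphi]\circ\ad\eta .\label{flat}
\end{equation}
The density of $\alpha_\varphi$ is independent of $q$ if and only if $[\varphi]=0$.
\end{Lemma}

\begin{proof}
By the residue theorem $\alpha_\varphi=-\langle\varphi,\Omega\rangle$. Hence
\[
d\alpha_\varphi=\big(\langle\varphi_t,V_e\rangle-\langle\varphi_x,V_\eta\rangle+\langle\varphi,[V_e,V_\eta]\rangle\big)\,dx\wedge dt .
\]
Write $V_e=\hat e+V_e^+$ and $V_\eta=\hat\eta+V_\eta^+$, with $V_e^+,V_\eta^+\in\h$ and hats as in Section~\ref{s4}. Put $\chi_1=[\varphi]_x-[\varphi]\circ\ad e$ and $\chi_2=[\varphi]_t-[\varphi]\circ\ad\eta$. Since $\h$ is abelian, the coefficient of $dx\wedge dt$ is $\chi_2(V_e^+)-\chi_1(V_\eta^+)$ plus a function of $x,t$.

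By Lemma~\ref{basic}$(b)$ we have $\partial_jV_\eta=v_j\partial_jV_e$. So the derivative of this coefficient with respect to $\la_j$ is $(\chi_2-v_j\chi_1)(\partial_jV_e)$. As $\la_j$ varies, $v_j$ stays fixed and the fields $\partial_jV_e=-f/\big(Q_j(\la-\la_j)^2\big)$ span $\h$. Indeed, the expansion coefficients of $(\la-\la_j)^{-2}$ at the marked points are linearly independent functions of $\la_j$. Thus the coefficient is independent of $q$ exactly when $\chi_2=v_j\chi_1$ for all $j$, that is, when $\chi_1=\chi_2=0$.

The same spanning property proves the last claim, because $\partial_j\langle\varphi,V_e\rangle=[\varphi](\partial_jV_e)$.
\end{proof}

System \eqref{flat} is compatible, since $[e,\eta]=0$, and has $n+3$ independent solutions. For each solution, adding to $\alpha_\varphi$ a suitable form with coefficients depending only on $x,t$ makes it closed.

\begin{Theorem}\label{cl}
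The space of local conservation laws of \eqref{sys} has dimension $n+4$. It is spanned by $\cE$ and the $n+3$ laws given by \eqref{flat}.
\end{Theorem}

\begin{proof}
These laws are independent by Lemma~\ref{zero} and because the variational derivative of the density of $\cE$ has order two. Let $\alpha$ be any conservation law.

\emph{Step 1: reduction to order zero.} The variational derivative $\psi$ of its density satisfies $D_t\psi+\cL^\dagger\psi=0$. For the linearization $P$ of $\psi$, the second expression in \eqref{three} has order at most $1$. By Proposition~\ref{lead}, $\psi$ has order at most $2$, and the coefficient of $D_x^2$ in $P$ is $\diag(-2c_i/b_i)$ with constants $c_i$. So for $\tilde\alpha=\alpha-\sum_ic_i\cE_i$ the variational derivative $\tilde\psi$ has order at most $1$.

By Lemma~\ref{energy}, $d\tilde\alpha$ has order zero, and therefore so has $D_t\tilde\psi+\cL^\dagger\tilde\psi$. The coefficients of $\la_{j,xx}$ in this expression show that the matrix $\partial\tilde\psi_i/\partial\la_{j,x}$ is diagonal. It is also skew-symmetric, since the linearization of $\tilde\psi$ is self-adjoint. So it vanishes, and $\tilde\psi$ is the gradient of a function of order zero. After adding an exact form we have $\tilde\alpha=\rho\,dx+J\,dt$ with $\rho$ of order zero. Then $J$ has order zero too, and $\partial_iJ=v_i\partial_i\rho$.

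\emph{Step 2: separation of variables.} By \eqref{dv}, the compatibility conditions of the last equations are
\[
\partial_i\partial_j\big((\la_i-\la_j)\rho\big)=0,\qquad i\ne j .
\]
They determine $\rho$ on a two-dimensional coordinate plane from its values on two coordinate lines in that plane. By induction, $\rho$ is determined by its values on the $n$ coordinate lines through the base point. The solutions $\sum_i\varphi_i(\la_i)b_i+\mathrm{const}$, with each $\varphi_i$ vanishing at the base point, realize all such values. Their fluxes are $\sum_i\varphi_i(\la_i)b_iv_i+\mathrm{const}$. Thus
\[
\tilde\alpha=\sum_i\varphi_i(\la_i,x,t)\,\theta_i+\alpha_0,
\]
where the coefficients of $\alpha_0$ depend only on $x,t$.

Put $\Theta_i(\la)=\varphi_{i,t}-v_i\varphi_{i,x}+U_i\varphi_i'+2U_i'\varphi_i$. By the first equation in \eqref{mc}, $d(\varphi_i\theta_i)=-b_i\Theta_i(\la_i)\,dx\wedge dt$. So $d\alpha=0$ becomes
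\begin{equation}
\sum_ib_i\Theta_i(\la_i)+12\sum_{i<j}(c_i-c_j)\frac{b_ib_j(v_j-v_i)}{(\la_i-\la_j)^4}=k(x,t).\label{fe}
\end{equation}

\emph{Step 3: poles on the diagonals.} Fix $x$, $t$ and all $\la_j$ with $j\ne i$. Equation \eqref{fe} shows that $\varphi_{i,t}-v_i\varphi_{i,x}+y_{i0}\varphi_i'+2y_{i1}\varphi_i$ is rational in $\la_i$. By Lemma~\ref{indep}$(a)$, four suitable choices of the other variables give a non-degenerate linear system for $\varphi_{i,t},\varphi_{i,x},\varphi_i',\varphi_i$, with rational coefficients. So these four functions are rational in $\la_i$. For fixed $x,t$, equation \eqref{fe} is therefore an identity between rational functions.

Along $\la_i=\la_j$ the product $b_ib_j(v_j-v_i)$ has a pole of order exactly one. The first sum in \eqref{fe} has a pole of order at most $3$ there. Hence $c_i=c_j$, and the second sum disappears. Up to poles of order at most $2$, the first sum equals
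\[
-2\big(\varphi_i(\la_i)-\varphi_j(\la_j)\big)\frac{b_ib_j(v_j-v_i)}{(\la_i-\la_j)^2}.
\]
So all the $\varphi_i$ are one rational function $\varphi$.

\emph{Step 4: poles of $\varphi$.} Let $a$ be any point of the Riemann sphere, and put $m_a=0$ if $a\notin\Sigma$. Let $\la_i\to a$, the other variables being generic. The terms of \eqref{fe} with index $j\ne i$ stay bounded. For $a=\infty$ this follows from $b_j=O(\la_i^{-1})$, $v_j=O(\la_i)$ and Lemma~\ref{indep}$(a)$. Since $b_i=-f(\la_i)/Q_i(\la_i)$, the differential $\Theta_i\,d\la^2$ has a pole of order at most $m_a$ at $a$. The same is then true of
\[
\partial_j^2\Theta_i\,d\la^2=(H_{ij}\varphi'+2H_{ij}'\varphi)\,d\la^2,
\]
which is the Lie derivative of $\varphi\,d\la^2$ along $H_{ij}$.

Suppose that $\varphi\,d\la^2$ has a pole of order $N>2m_a$ at $a$. By Lemma~\ref{indep}$(b)$, this Lie derivative begins with a nonzero multiple of $(2m_a-N)\zeta^{m_a-N-1}d\zeta^2$ in a local coordinate $\zeta$. That is a pole of order greater than $m_a$, a contradiction.

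Hence $\varphi\in\cQ_2$ and $\alpha$ is equivalent to $c_1\cE+\alpha_\varphi+\alpha_0$. By Lemma~\ref{zero}, $[\varphi]$ satisfies \eqref{flat}.
\end{proof}

\section{The Cauchy problem and St\"ackel transform}\label{s6}

Let now $\eta$ be any element of $\g_0$. Consider \eqref{Q} with the initial condition $Q=Q^0(\la,x)$ at $t=0$, where $q^0$ is holomorphic near $x=0$. We assume only that $Q^0(\la,0)$ is coprime to $f$. Its roots $z_\alpha$ may have any multiplicities $k_\alpha$. The solution is constructed in three steps.

\emph{The direct problem.} Near each point $(z_\alpha,0)$ let $\Psi^0(\la,x)$ be the first integral of the ODE $dx/d\la=-Q^0(\la,x)/f(\la)$ with $\Psi^0(z_\alpha,x)=x$. Put $F(\la)=\Psi^0(\la,0)$. This function plays the role of scattering data. Since $f\,\Psi^0_\la=Q^0\Psi^0_x$, the derivative $F'$ is $Q^0(\la,0)$ times a non-vanishing function. Choose small disjoint closed discs centred at the $z_\alpha$. Let $\Gamma$ be the union of their positively oriented boundaries.

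\emph{The linear problem.} For small $s=(s_{\alpha l})\in\mathbb C^n$ define, near the $\alpha$-th disc,
\[
F_s(w)=F(w)+\sum_{l=0}^{k_\alpha-1}s_{\alpha l}(w-z_\alpha)^l .
\]
Near $\Gamma$ let $\beta_s$ be the map close to the identity with $F_s(\beta_s(z))=F(z)$. Consider the equation
\begin{equation}
g(z)=z+\frac1{2\pi\mathrm i}\oint_\Gamma\left(\frac{\beta_s'(\tilde z)}{\beta_s(\tilde z)-\beta_s(z)}-\frac1{\tilde z-z}\right)g(\tilde z)\,d\tilde z,\qquad z\in\Gamma .\label{fred}
\end{equation}
Its kernel is holomorphic near $\Gamma\times\Gamma$, is holomorphic in $s$, and vanishes at $s=0$. So for small $s$ the Neumann series gives a unique solution, holomorphic in $s$. For $z$ outside $\Gamma$ and $w$ inside $\beta_s(\Gamma)$ put
\[
g_-(z)=z-\frac1{2\pi\mathrm i}\oint_\Gamma\frac{g(\tilde z)\,d\tilde z}{\tilde z-z},\qquad
g_+(w)=\frac1{2\pi\mathrm i}\oint_\Gamma\frac{g(\tilde z)\beta_s'(\tilde z)\,d\tilde z}{\beta_s(\tilde z)-w}.
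\]

\emph{The inversion.} Let $u=(s,\kappa_0,\kappa_1)\in\mathbb C^{n+2}$ be close to $u_0=(0,0,1)$, and put $G_\pm=\kappa_1g_\pm+\kappa_0$. Let $\gamma(x,t)$ be the time-one flow of $xe+t\eta$. It is a collection of local maps fixing the marked points, defined modulo $\zeta_a^{m_a}$. Its coefficients are polynomials in $x$, $t$ and exponentials of linear forms in $x,t$. We impose the conditions
\begin{equation}
\zeta_a\circ G_-\equiv\zeta_a\circ\gamma(x,t)\pmod{\zeta_a^{m_a}},\qquad a\in\Sigma .\label{hod}
\end{equation}
Since $G_-(\infty)=\infty$ holds automatically, these are $n+2$ equations for $u$. They replace the Jacobi inversion problem of the homogeneous case.

\begin{Theorem}\label{cauchy}
For small $x,t$, equations \eqref{hod} have a unique solution $u(x,t)$ near $u_0$, and it is holomorphic. Let $w_1,\dots,w_n$ be the critical points of $F_s$ in the discs, listed with multiplicities. Then
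\begin{equation}
Q(\la,x,t)=\prod_{l=1}^n\big(\la-G_+(w_l)\big)\label{sol}
\end{equation}
is the holomorphic solution of \eqref{Q} with the initial value $Q^0$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the meaning of \eqref{fred}.} Glue the exterior of $\Gamma$, including $\infty$, to the interior of $\beta_s(\Gamma)$ by $w=\beta_s(z)$. The result is a compact Riemann surface of genus zero. So it carries a unique global coordinate that equals $z+O(1/z)$ at infinity. Denote its two pieces by $\tilde g_-(z)$ and $\tilde g_+(w)$, so that $\tilde g_-=\tilde g_+\circ\beta_s$ near $\Gamma$.

For $z$ just outside $\Gamma$, Cauchy's formula and Cauchy's theorem give
\[
\tilde g_-(z)=z-\frac1{2\pi\mathrm i}\oint_\Gamma\frac{\tilde g_-(\tilde z)\,d\tilde z}{\tilde z-z},\qquad
\oint_\Gamma\frac{\tilde g_-(\tilde z)\beta_s'(\tilde z)\,d\tilde z}{\beta_s(\tilde z)-\beta_s(z)}=0 .
\]
So $\tilde g_-$ satisfies \eqref{fred}. By uniqueness $\tilde g_\pm=g_\pm$. This is the classical reduction of a boundary problem with a shift \cite{Gak}.

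\emph{Step 2: the Lax form.} Define $Q$ by \eqref{sol} for all $u$ near $u_0$. On the image of $G_-$ put $\Omega=(d_uG_-)\circ G_-^{-1}$. This is a one-form in $u$ whose values are holomorphic vector fields. On the image of $G_+$ put $\Psi=F_s\circ G_+^{-1}$. Near the common boundary $\Psi=F\circ G_-^{-1}$, so
\[
d_u\Psi+\Psi'\,\Omega=0 .
\]
The zeros of $\Psi'$ are those of $Q$, with the same multiplicities. Hence $\Omega$ extends to the whole sphere and $Q\Omega$ is a polynomial in $\la$. By Lemma~\ref{interp}, each component of $\Omega$ equals $V_\xi$, where $\xi$ is its jet.

At $u_0$ we have $G_\pm=\mathrm{id}$, and the differential of the left sides of \eqref{hod} sends $\delta u$ to $\jet\Omega(\delta u)$. Suppose that this jet is zero. Then $\Omega(\delta u)=0$, so $\delta G_-=0$ and $\delta\Psi=0$. The first equality gives $\delta\kappa_0=\delta\kappa_1=0$. The second gives $\delta F_s=F'\,\delta G_+$. On the $\alpha$-th disc the left side is a polynomial of degree less than $k_\alpha$, and the right side vanishes to order at least $k_\alpha$. So $\delta s=0$. The inverse function theorem now yields $u(x,t)$.

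Pull $\Omega$ back to the $(x,t)$-plane. Since $e$ and $\eta$ commute, $(d\gamma)\circ\gamma^{-1}=e\,dx+\eta\,dt$. By \eqref{hod}, therefore, $\Omega=V_e\,dx+V_\eta\,dt$. The equation $d\la=\Omega$ has the solutions $\la=G_-(z)$ for all constant $z$ outside $\Gamma$, so it is integrable. Its integrability condition is \eqref{Q}.

\emph{Step 3: the initial value.} We use the versal deformation theorem \cite[Section~8]{AGV} in the following form. If $F'$ has a zero of order $k_\alpha$ at $z_\alpha$ and $\Psi^0(\la,x)$ is a holomorphic deformation of $F$, then there are holomorphic germs $s(x)$ and $G_+^0(w,x)$ such that
\[
s(0)=0,\qquad G_+^0(w,0)=w,\qquad \Psi^0\big(G_+^0(w,x),x\big)=F_{s(x)}(w).
\]
We take the discs so small that $G_+^0$ is defined near them.

For $z$ outside or near $\Gamma$, let $G_-^0(z,x)$ be the solution of $d\la/dx=-f/Q^0$ with $G_-^0(z,0)=z$. Near $\Gamma$ we have $\Psi^0(G_-^0(z,x),x)=F(z)$. As $F'\ne0$ there, it follows that $G_-^0=G_+^0\circ\beta_{s(x)}$. So the pair $G_\pm^0$ is a meromorphic function on the glued sphere, with a single simple pole at $\infty$. Hence it equals $\kappa_1g_\pm+\kappa_0$, for parameters that tend to $u_0$ as $x\to0$.

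The field $-f/Q^0$ has the jet $e$ for every $x$, so these parameters satisfy \eqref{hod} with $t=0$. By uniqueness they are $u(x,0)$. Consequently $-f/Q=\Omega(\partial_x)=-f/Q^0$ at $t=0$. The holomorphic solution is unique by the Cauchy--Kovalevskaya theorem.
\end{proof}

Equation \eqref{fred} does not involve $\eta$. Thus, for given initial data, one linear problem serves all flows of $\g_0$. When $F$ is a polynomial it can be bypassed. This leads to solutions given by polynomial maps, of the kind considered in \cite{GT2}, and these are dense.

\begin{Corollary}
Every solution in Theorem~\ref{cauchy} is, near the origin, a uniform limit of solutions that are algebraic over the field generated by the coefficients of $\gamma(x,t)$.
\end{Corollary}

\begin{proof}
By Runge's theorem, approximate $F'/Q^0(\la,0)$ on slightly larger discs by a polynomial $p$ whose zeros are simple and unmarked. Let $\tilde F$ be a polynomial with $\tilde F'=Q^0(\la,0)\,p$. Steps~1 and~2 above apply to $\tilde F$. The map $\beta_s$ does not change when a constant is added to $F$ on each disc. So the kernel of \eqref{fred}, the solution of \eqref{hod} and the polynomial \eqref{sol} converge as $p$ tends to $F'/Q^0(\la,0)$.

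For $\tilde F$, the function $\Psi$ continues as $\tilde F\circ G_-^{-1}$ to a polynomial of the same degree $N$. Its $N+1$ coefficients satisfy $N+1$ algebraic equations:
\begin{itemize}
\item the $N-1-n$ critical values coming from the zeros of $p$ are constant;
\item $\Psi\circ\gamma\equiv\tilde F$ modulo $\zeta_a^{m_a}$ at each root $a$ of $f$;
\item $\Psi\circ\gamma=\tilde F\cdot\big(1+O(\zeta_\infty^{m_\infty-1})\big)$ at infinity.
\end{itemize}
If $\delta\Psi$ solves the linearized equations at $x=t=0$, then $\delta\Psi/\tilde F'$ has denominator $Q^0(\la,0)$ and zero jet. It vanishes by Lemma~\ref{interp}. So $\Psi$ is algebraic over the stated field, and so is the factor $Q$ of $\Psi'$.
\end{proof}

\begin{Example}
Let $f=1$ and $r=2$, so that $Q_t=(\la+q_1)Q_x-q_{1,x}Q+1$. The polynomial $\tilde F=\la^{n+2}/(n+2)$ leads to $\Psi'=\la^{n+1}+2t\la+x$. Let $c(x,t)$ be a simple root of $\Psi'$. Then $Q=\Psi'/(\la-c)$ has the coefficients
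\[
q_j=c^j\quad(j<n),\qquad q_n=c^n+2t .
\]
That this is a solution can be checked directly from $c_t=2cc_x$ and $\big((n+1)c^n+2t\big)c_x=-1$.
\end{Example}

\begin{Remark}
For $m=0$ and $m=n$, the St\"ackel transform produces in \cite[Section~5]{MB} the further systems $q_t=\tilde K_rq_{\tilde x}+Y_r$, with $\tilde K_r=K_{r+1}-K_2K_r=q_rI-q_1K_r$. For these two values of $m$ the first equation of \eqref{MB} is $q_{1,t}=q_{r,x}$. So $d\tilde x=-q_1\,dx-q_r\,dt$ is closed. Where $q_1\ne0$, this reciprocal transformation maps \eqref{MB} to the transformed system, and it preserves the line $t=0$. Therefore Theorem~\ref{cauchy}, supplemented by quadratures, also solves the Cauchy problem for the transformed systems, for analytic data with $q_1\ne0$ and $Q$ coprime to $f$.
\end{Remark}

\end{document}
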